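# Sorting removes the dependence: a short proof of the Marčenko–Pastur law for truncated sample covariance matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ghosh, Mukherjee and Talukdar found the limiting spectrum of $n^{-2}XLX^\top$, where $X$ has i.i.d. entries and $L$ is the Laplacian of a kernel graph built from the columns of $X$. The difficulty is that $L$ depends on $X$. We remove this dependence by a coupling. Up to a negligible error, $L$ depends only on the order statistics of the columns, while $X$ depends only on their ranks. Ranks and order statistics are independent, so the theorem reduces to the classical Marčenko–Pastur theorem. The proof needs only second moments.

## 1. The theorem

Let $(w_{ki})_{k,i\ge1}$ be i.i.d. copies of a real random variable $w$ with mean $0$ and variance $\sigma^2\in(0,\infty)$. Let $X=(w_{ki})_{k\le p,\,i\le n}$, with columns $X_1,\dots,X_n$, and suppose $p/n\to c\in(0,\infty)$. For a symmetric measurable kernel $K_p:\mathbb R^p\times\mathbb R^p\to[0,1]$, the *truncated sample covariance matrix* is

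$$
M=\frac1{2n^2}\sum_{i,j=1}^nK_p(X_i,X_j)\,(X_i-X_j)(X_i-X_j)^\top .
$$

As in [GMT], we take

$$
K_p(x,y)=\phi_p\Big(\sum_{k=1}^p d(x_k,y_k)\Big),
$$

where $d$ is symmetric and $\phi_p:\mathbb R\to[0,1]$ is monotone. With $w'$ an independent copy of $w$, put

$$
m_1=\mathbb E\,d(w,w'),\qquad m_2=\operatorname{Var}d(w,w'),\qquad
\rho=\frac{\operatorname{Var}\mathbb E[d(w,w')\mid w]}{m_2},
$$

and set $\tilde\phi_p(x)=\phi_p(pm_1+\sqrt{pm_2}\,x)$. In the notation of [GMT], $\rho=m_2^{(1)}/m_2$ and $1-\rho=m_2^{(2)}/m_2$.

Throughout, $Z_0,Z_1,\dots$ are independent standard normal variables. "ESD" means empirical spectral distribution, and the Stieltjes transform of a measure $\mu$ is $\int(x-z)^{-1}\mu(dx)$.

**Theorem 1.** *Suppose that $0<m_2<\infty$ and that, for some measurable $\tilde\phi:\mathbb R\to[0,1]$,*

$$
\mathbb E\,|\tilde\phi_p(Z_0)-\tilde\phi(Z_0)|\to0. \tag{1}
$$

*Put*

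$$
\zeta=\mathbb E\big[\tilde\phi(\sqrt\rho\,Z_0+\sqrt{1-\rho}\,Z_1)\,\big|\,Z_0\big].
$$

*Then, almost surely, the ESD of $M$ converges weakly to a deterministic probability measure. For each $z\in\mathbb C^+$, its Stieltjes transform $s=s(z)$ is the unique solution in $\mathbb C^+$ of*

$$
1+zs=\mathbb E\,\frac{\sigma^2\zeta s}{1+c\sigma^2\zeta s}. \tag{2}
$$

This contains the main theorem of [GMT], their Theorem 3.1. That theorem also assumes $\mathbb Ew^4<\infty$ and $\mathbb E|d(w,w')|^3<\infty$. In place of (1), it assumes $\tilde\phi_p\to\tilde\phi$ in Lebesgue measure on $\mathbb R$. This implies (1), since the expectation in (1) is at most $\varepsilon+\operatorname{Leb}\{|\tilde\phi_p-\tilde\phi|>\varepsilon\}$.

### Previous results

For weights independent of the data, the result goes back to Marčenko and Pastur [MP]. We use the following special case of Silverstein and Bai [SB, Theorem 1.1].

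**Theorem A (classical).** *Let $p/n\to c\in(0,\infty)$. For each $n$, let $Y$ be a $p\times n$ matrix of i.i.d. copies of $w$, and let $T=\operatorname{diag}(\tau_1,\dots,\tau_n)$ be **independent of $Y$**. Suppose the $\tau_i$ are i.i.d. in $[0,1]$, with a law that may depend on $n$ and converges weakly to the law of a random variable $\zeta$. No relation between different $n$ is assumed.*

*Then, almost surely, the ESD of $n^{-1}YTY^\top$ converges weakly to a probability measure whose Stieltjes transform is, for each $z\in\mathbb C^+$, the unique solution of (2) in $\mathbb C^+$.*

The only proof of the theorem of [GMT] that I know is the original one. It has three parts.

1. It replaces $M$ by $n^{-1}\sum_i\xi_iX_iX_i^\top$, where $\xi_i$ is a function of $X_i$. This uses the Hoffman–Wielandt inequality and the Yin–Bai–Krishnaiah theorem on the largest eigenvalue.
2. It finds the limit law of $\xi_i$ by a conditional Berry–Esseen bound, followed by an analysis of the random centring and scaling.
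3. Since $\xi_i$ depends on $X_i$, Theorem A does not apply. The authors therefore redo the resolvent analysis, along the lines of Yaskov [Y]: martingale concentration, an approximate self-consistent equation, uniqueness and tightness.

Recently Péché [P] studied matrices of the form reached in part 1. For Gaussian columns, with weights depending on the norm of a projection, she reduces to the classical theorem by resampling the radius in polar coordinates. This relies on rotational invariance. For sub-Gaussian entries she returns to the resolvent method, and obtains convergence in probability for weights bounded away from zero. Neither result covers Theorem 1.

### What is new

The main new step is a coupling (Lemma 2) that replaces all of part 3. It has the same aim as Péché's Gaussian coupling. It uses permutations instead of rotations, and so works for every entry law with finite variance, including discrete laws.

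Part 2 becomes one application of the ordinary multivariate central limit theorem (Lemma 3). Part 1 needs only a deterministic estimate (Lemma 4), with no bound on the largest eigenvalue.

Theorem A is the only random matrix result we use, and it says nothing about dependent weights. The proof of Theorem 1 is complete at the end of Section 3. For completeness, the appendix proves Theorem A as well.

### Notation and two standard facts

We write $\|\cdot\|$, $\|\cdot\|_F$ and $\|\cdot\|_1$ for the operator, Frobenius and trace norms. Scalar functions act on matrices entrywise. The matrix $X^\uparrow$ is $X$ with each column sorted in increasing order.

**(H)** By Hoeffding's inequality, an average of $N$ independent $[0,1]$-valued variables differs from its mean by more than $\varepsilon$ with probability at most $2e^{-2N\varepsilon^2}$. Suppose that for each $n$ we have $O(n^2)$ such averages, with $N$ of order $n$. By the union bound and Borel–Cantelli, their largest deviation tends to $0$ almost surely. The same holds for averages of conditionally independent variables and their conditional means.

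**(L)** Fix an integer $b$ with $p\le bn$ for all $n$. If $W$ is the $p\times n$ corner of an infinite i.i.d. array, then almost surely
$$\limsup n^{-2}\|W\|_F^2\le b\,\mathbb EW_{11}^2 .$$
This is the strong law of large numbers on the nested $bn\times n$ corners.

## 2. Three lemmas

**Lemma 2 (sorting coupling).** *On an enlarged probability space there is, for each $n$, a matrix $Y$ that has the same law as $X$ and is independent of $X^\uparrow$, such that*

$$
\|X-Y\|_F=o(n)\quad\text{almost surely.}
$$

*Proof.* Let $Q\in L^2(0,1)$ be the quantile function of $w$. After enlarging the space to split any atoms of $w$, we can write $X=Q(U)$, where $U$ is the $p\times n$ corner of an array of i.i.d. uniform variables on $(0,1)$. Let $U'$ be the corner of a second, independent such array.

Let $R_{ki}$ be the rank of $U_{ki}$ within its column. Given $U^\uparrow$, all arrangements of the entries within the columns are equally likely. Hence $R$, $U^\uparrow$ and $U'^{\uparrow}$ are independent.

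Rearrange each column of $U'$ so that the resulting matrix $V$ has ranks $R$, and put

$$
Y=Q(V).
$$

The matrix $V$ is built from $(R,U'^\uparrow)$ exactly as $U$ is built from $(R,U^\uparrow)$. So $V$ has the law of $U$ and is independent of $U^\uparrow$. Therefore $Y$ has the law of $X$ and is independent of $X^\uparrow=Q(U^\uparrow)$.

Given $U_{ki}$, the variable $R_{ki}-1$ is binomial with parameters $p-1$ and $U_{ki}$. By (H), $\max_{k,i}|U_{ki}-R_{ki}/p|\to0$ almost surely. The same holds for $V$, which has the same ranks. Thus

$$
\max_{k,i}|U_{ki}-V_{ki}|\to0\quad\text{almost surely.}
$$

Given $\varepsilon>0$, write $Q=f+h$ with $f$ continuous on $[0,1]$ and $\int_0^1h^2\le\varepsilon^2$. Since $V$ is a rearrangement of $U'$,

$$
\|X-Y\|_F\le\|f(U)-f(V)\|_F+\|h(U)\|_F+\|h(U')\|_F .
$$

The first term is $o(n)$ by uniform continuity. Applying (L) to the other two gives $\limsup\|X-Y\|_F/n\le2\varepsilon\sqrt b$ almost surely. Let $\varepsilon\to0$ along a sequence. ∎

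Comparing $U_{ki}$ with $R_{ki}/p$ is a classical device in the theory of rank statistics; see Hájek [Há] and [V, Chapter 13].

Next define the expected degrees

$$
\xi(x)=\mathbb E\,K_p(x,X_1),\qquad \xi_i=\xi(X_i)\in[0,1].
$$

As in the theory of dense graph limits, we compute their moments by counting stars.

**Lemma 3 (degree law).** *Under the hypotheses of Theorem 1, $\xi_1\to\zeta$ in distribution.*

*Proof.* Both variables lie in $[0,1]$, so it suffices to prove convergence of moments. Fix $r\ge1$, and let $X_0=(w_{k0})_{k\le p}$ be one more independent column. Conditioning on $X_0$ shows that

$$
\mathbb E\,\xi_1^r=\mathbb E\prod_{j=1}^rK_p(X_0,X_j)=\mathbb E\prod_{j=1}^r\tilde\phi_p(S_j),
\qquad
S_j=\sum_{k=1}^p\frac{d(w_{k0},w_{kj})-m_1}{\sqrt{pm_2}} .
$$

The vector $S=(S_1,\dots,S_r)$ is a normalised sum of $p$ i.i.d. centred vectors. Its coordinates have variance $1$ and pairwise covariance $\rho$. By the central limit theorem, $S$ converges in distribution to the vector $N$ with coordinates

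$$
N_j=\sqrt\rho\,Z_0+\sqrt{1-\rho}\,Z_j .
$$

The distribution function of $N$ is continuous, so the distribution functions converge uniformly (Pólya's theorem, [V, Lemma 2.11]). By inclusion–exclusion,

$$
\delta_p:=\sup_I|\mathbb P(S\in I)-\mathbb P(N\in I)|\to0,
$$

where $I$ ranges over products of $r$ intervals. Since $\tilde\phi_p$ is monotone, the function

$$
\prod_j\tilde\phi_p(x_j)=\int_{[0,1]^r}\prod_j\mathbf 1\{\tilde\phi_p(x_j)>u_j\}\,du
$$

is an average of indicators of such products. Replacing $S$ by $N$ therefore costs at most $\delta_p$. Each $N_j$ is standard normal, so replacing $\tilde\phi_p$ by $\tilde\phi$ one factor at a time gives

$$
\Big|\mathbb E\,\xi_1^r-\mathbb E\prod_{j=1}^r\tilde\phi(N_j)\Big|
\le\delta_p+r\,\mathbb E|\tilde\phi_p(Z_0)-\tilde\phi(Z_0)|\to0 .
$$

Finally, conditioning on $Z_0$ shows that $\mathbb E\prod_j\tilde\phi(N_j)=\mathbb E\,\zeta^r$. ∎

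The last lemma is the familiar "small rank plus small norm" argument.

**Lemma 4 (perturbation).** *Let $X,Y$ be deterministic $p\times n$ matrices, with $p/n\to c\in(0,\infty)$, and let $\Lambda,T$ be symmetric $n\times n$ matrices. Suppose that*

$$
\|X\|_F=O(n),\qquad\|T\|\le1,\qquad\|X-Y\|_F=o(n),\qquad\|\Lambda-T\|_F^2=o(n).
$$

*If the ESD of $n^{-1}YTY^\top$ converges weakly to a probability measure, then the ESD of $n^{-1}X\Lambda X^\top$ converges to the same measure.*

*Proof.* Fix $z$ with $v=\operatorname{Im}z>0$. For real symmetric matrices $B,B'$, the resolvents $G=(B-z)^{-1}$ and $G'=(B'-z)^{-1}$ have norm at most $1/v$, and $G-G'=G(B'-B)G'$. Hence

$$
|\operatorname{tr}G-\operatorname{tr}G'|\le\min\Big\{\frac{2\operatorname{rank}(B-B')}{v},\ \frac{\|B-B'\|_1}{v^2}\Big\}. \tag{3}
$$

Fix $\varepsilon>0$. By the spectral theorem, $\Lambda-T=\Delta_1+\Delta_2$, where both matrices are symmetric, $\|\Delta_2\|\le\varepsilon$, and $\operatorname{rank}\Delta_1\le\varepsilon^{-2}\|\Lambda-T\|_F^2=o(n)$. Then

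$$
X\Lambda X^\top-YTY^\top=X\Delta_1X^\top+\big[X\Delta_2X^\top+(X-Y)TX^\top+YT(X-Y)^\top\big].
$$

The first term has rank $o(n)$. Since $\|CD\|_1\le\|C\|_F\|D\|_F$, the bracket has trace norm at most $\varepsilon\|X\|_F^2+o(n^2)$.

Applying (3) once for each term, the Stieltjes transforms of the two ESDs differ at $z$ by at most

$$
\frac{\varepsilon\|X\|_F^2}{np\,v^2}+o(1).
$$

Since $\varepsilon$ is arbitrary, the difference tends to $0$ for every $z\in\mathbb C^+$. Weak convergence to a probability measure is equivalent to pointwise convergence of Stieltjes transforms, so the lemma follows. ∎

## 3. Proof of Theorem 1

**Step 1: the Laplacian is nearly diagonal.** As in [GMT], expanding the definition of $M$ gives $M=n^{-1}X\Lambda X^\top$, where

$$
\Lambda_{ii}=\frac1n\sum_{j\ne i}K_p(X_i,X_j),\qquad
\Lambda_{ij}=-\frac1nK_p(X_i,X_j)\quad(i\ne j).
$$

Let $T=\operatorname{diag}(\xi_1,\dots,\xi_n)$. Given $X_i$, the variables $K_p(X_i,X_j)$ for $j\neq i$ are independent, lie in $[0,1]$ and have mean $\xi_i$. So (H) gives, almost surely,

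$$
\|\Lambda-T\|_F^2\le1+n\max_i|\Lambda_{ii}-\xi_i|^2=o(n). \tag{4}
$$

**Step 2: decoupling.** Let $\pi$ be a permutation of the $p$ coordinates. Then $K_p(\pi x,\pi y)=K_p(x,y)$, and $\pi X_1$ has the law of $X_1$. Hence $\xi(\pi x)=\xi(x)$, so $T$ is a function of $X^\uparrow$. The matrix $Y$ of Lemma 2 is therefore independent of $T$.

**Step 3: conclusion.** The $\xi_i$ are i.i.d. and converge in distribution to $\zeta$ by Lemma 3. So Theorem A gives the asserted limit for $n^{-1}YTY^\top$, including the uniqueness statement for (2). By (L), Lemma 2 and (4), the hypotheses of Lemma 4 hold almost surely. Thus $M$ has the same limit. ∎

## 4. Remarks

**Other kernels.** The special form of $K_p$ was needed only in Lemma 3. The conclusion holds for every symmetric $[0,1]$-valued kernel with $K_p(\pi x,\pi y)=K_p(x,y)$, provided $\xi_1$ converges in distribution to some $\zeta$.

**The Gaussian kernel.** Take Gaussian entries and $K_p(x,y)=1-\exp(-\|x-y\|^2/(2p\tau^2))$. As noted in [GMT, Example 3.2], this kernel is not covered by their Theorem 3.1. It does satisfy (1), because $\tilde\phi_p$ converges pointwise to the constant $\alpha=1-e^{-\sigma^2/\tau^2}$. By Theorem 1, $M$ has the same limiting ESD as $\alpha XX^\top/n$.

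**Triangular arrays.** We took the matrices $X$ to be corners of one infinite array, and used this only in (L). Suppose that $\mathbb Ew^4<\infty$, as in [GMT]. Then every matrix $W$ to which we applied (L) has entries with a finite fourth moment, so $\operatorname{Var}(n^{-2}\|W\|_F^2)=O(n^{-2})$. Chebyshev's inequality and Borel–Cantelli then give (L), and hence Theorem 1, however the matrices for different $n$ are coupled.

## Appendix. A proof of the classical Theorem A

This is the standard leave-one-out argument (compare [SB, Y]). We run it on the negative real axis, where all denominators are at least $1$. By rescaling, assume $\sigma=1$.

Let $B=n^{-1}\sum_i\tau_iY_iY_i^\top$ and fix $t>0$. Put $G=(B+t)^{-1}$ and $g_n=p^{-1}\operatorname{tr}G$. Let $G_i$ be the same inverse with the $i$th summand deleted, and let $q_i=n^{-1}Y_i^\top G_iY_i\ge0$.

*Concentration.* The matrix $G_i-G$ has rank at most one, and $0\preceq G_i-G\preceq I/t$. Hence

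$$
0\le\operatorname{tr}G_i-\operatorname{tr}G\le1/t .
$$

Changing one pair $(\tau_i,Y_i)$ thus changes $g_n$ by at most $1/(pt)$. McDiarmid's bounded differences inequality gives $\mathbb P(|g_n-\mathbb Eg_n|>\varepsilon)\le2e^{-2\varepsilon^2t^2p^2/n}$. So $g_n-\mathbb Eg_n\to0$ almost surely and in $L^1$.

The matrix $G_1$ is independent of $Y_1$, and

$$
nq_1-\operatorname{tr}G_1=\sum_{k\ne l}(G_1)_{kl}Y_{k1}Y_{l1}+\sum_k(G_1)_{kk}(Y_{k1}^2-1).
$$

The first sum has second moment at most $2p/t^2$. For the second, split $w^2-1$ into a bounded centred part and a part of $L^1$ norm at most $\varepsilon$. This bounds the $L^1$ norm of that sum by $(C_\varepsilon\sqrt p+\varepsilon p)/t$. Combining these estimates gives $\mathbb E|q_1-c\,\mathbb Eg_n|\to0$.

*The equation.* The Sherman–Morrison identity $GY_i=G_iY_i/(1+\tau_iq_i)$ gives

$$
1-tg_n=\frac1p\operatorname{tr}(BG)=\frac1p\sum_{i=1}^n\frac{\tau_iq_i}{1+\tau_iq_i}.
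$$

Take expectations, and use that $x/(1+x)$ is $1$-Lipschitz on $[0,\infty)$. Every limit point $g\in[0,1/t]$ of $\mathbb Eg_n$ then satisfies

$$
1-tg=\mathbb E\frac{\zeta g}{1+c\zeta g}. \tag{5}
$$

The left side is strictly decreasing in $g$, and the right side is nondecreasing. So (5) has only one nonnegative solution $g(t)$. Almost surely, $g_n\to g(t)$ for all rational $t>0$.

On this event, every vague limit $\mu$ of the ESDs of $B$ has Stieltjes transform $s$ with $s(-t)=g(t)$ for rational $t>0$. By analyticity, this determines $\mu$. Equation (5) gives $0\le1-tg(t)\le1/t$, so $\mu$ has mass $\lim_{t\to\infty}tg(t)=1$. The convergence is therefore weak.

The function $s$ maps $\mathbb C\setminus[0,\infty)$ into $\mathbb C\setminus(-\infty,0]$. Hence both sides of (2) are analytic in $z\in\mathbb C\setminus[0,\infty)$, and (5) extends to (2).

*Uniqueness.* For a solution $s\in\mathbb C^+$ of (2), put $u=\zeta s/(1+c\zeta s)$ and rewrite (2) as

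$$
z=-\frac1s+\mathbb E\frac{\zeta}{1+c\zeta s}.
$$

Taking imaginary parts gives $\operatorname{Im}z=|s|^{-2}(\operatorname{Im}s)(1-c\,\mathbb E|u|^2)$, so $c\,\mathbb E|u|^2<1$. If $s'\ne s$ were another solution in $\mathbb C^+$, with corresponding $u'$, then subtracting the two equations would give $c\,\mathbb E[uu']=1$. This contradicts the Cauchy–Schwarz inequality. ∎

This argument uses only that the pairs $(\tau_i,Y_i)$ are i.i.d., in line with [GMT, Remark 3.1]. Together with Lemma 3, Lemma 4 (with $Y=X$) and (4), it gives a second proof of Theorem 1, closer in method to the original. The coupling of Lemma 2 is what allows the main proof to use Theorem A exactly as it was already known.
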